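# The entropy of the shrinking doughnut decreases with the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drugan and Nguyen proved that for each $n\ge2$ there is an embedded, rotationally symmetric self-shrinking $\mathbb S^1\times\mathbb S^{n-1}\subset\mathbb R^{n+1}$ with entropy $\lambda_n<2$. We prove that
$$\tfrac{15}{8}>\lambda_2>\lambda_3>\lambda_4>\cdots,\qquad 1.7426<\lambda_n<1.7441\,e^{1/(12(n-1))},$$
and we identify $\lim\lambda_n$ by an explicit one-dimensional minimization problem. The proofs are not computer-assisted.

## 1. Introduction

Let $n\ge 2$ and $m=n-1$. Equip the half-plane $\{(r,x):r>0\}$ with the metric
$$g_n=w^2(dr^2+dx^2),\qquad w=r^{m}e^{-(r^2+x^2)/4},$$
and let $L_n$ denote length in this metric. The half-line $x=0$ and the line $r=R:=\sqrt{2m}$ are geodesics, with respective lengths
$$\mathcal P_n=\int_0^\infty r^me^{-r^2/4}\,dr=2^m\,\Gamma(n/2),\qquad \mathcal C_n=2\sqrt\pi\,(2m/e)^{m/2}.$$
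When $n$ is an integer, rotating a simple closed geodesic $\gamma$ about the $x$-axis gives an embedded self-shrinker of mean curvature flow, called a *shrinking doughnut* [A]. Its Colding–Minicozzi entropy equals its Gaussian area [CM], which is $L_n(\gamma)/\mathcal P_n$.

### Previous results

* **Existence and upper bounds.** Angenent [A] constructed a doughnut for each $n$. Drugan and Nguyen [DN] constructed one with $L_n(\gamma)<2\mathcal P_n$. Ma, Muhammad and Møller [MMM] bounded the entropy of every doughnut by an explicit constant $E_n\in(2,2.25)$. To my knowledge, $2$ is the best upper bound proved so far.
* **Lower bound.** A theorem of Hershkovits and White [HW] shows that the entropy is at least $\sqrt{2\pi/e}\approx1.52$.
* **Uniqueness.** Perdomo and Wei [PW, Theorem 1.2] recently proved that, for each integer $n\geq 2$, Angenent's doughnut is the only compact embedded rotational self-shrinker diffeomorphic to $\mathbb S^1\times\mathbb S^{n-1}$. See also Duan [Du] for $n=2$, and Peng [Pe] for the reflection-symmetric case, whose first proof Peng credits to Yile Liu.
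* **Numerics.** Berchenko-Kogan [BK] computed the entropy for $n=2$ to be about $1.85122$. He asked what happens in higher dimensions and what value the entropy approaches as $n\to\infty$. Luo, Wei and Zhang [LWZ] observed numerically that it decreases with $n$, to about $1.74327$.

### New results

The metric $g_n$ makes sense for real $n$, and our proofs use this.

**Theorem 1.** *For every real $n\ge2$ there is a simple closed geodesic $\gamma_n$ of $g_n$, strictly convex and symmetric about the $r$-axis, such that the numbers $\lambda_n=L_n(\gamma_n)/\mathcal P_n$ have the following properties.*

1. *The function $n\mapsto\lambda_n$ is strictly decreasing.*
2. *$L_n(\gamma_n)<\beta\,\mathcal C_n$, where $\beta=\sqrt{1.316\,\pi/e}=1.23326\ldots$*
3. *The limit $\lambda_\infty=\lim_{n\to\infty}\lambda_n$ is given by*
$$\lambda_\infty^2=\frac{2\pi}{e}\,\min_{\eta,\zeta}\mathcal Q(\eta,\zeta),\qquad \mathcal Q(\eta,\zeta)=\frac{\frac2\pi\int_0^{\pi/2}(\eta'^2+2\zeta'^2)\,dt}{\exp\Big(\frac2\pi\int_0^{\pi/2}\log(\eta^2+\zeta^2)\,dt\Big)}.$$
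*The minimum is over $\eta,\zeta\in H^1(0,\pi/2)$ with $\eta(0)=\zeta(\pi/2)=0$ and $\log(\eta^2+\zeta^2)$ integrable. Moreover, $1.7426<\lambda_\infty<1.7441$.*

*In particular, for all $n\geq2$,*
$$1.7426<\frac{L_n(\gamma_n)}{\int_0^\infty r^{n-1}e^{-r^2/4}\,dr}<\min\Big\{\frac{15}{8},\ 1.7441\,e^{\frac1{12(n-1)}}\Big\}.\tag{1.1}$$

The proof does not use uniqueness. Combining Theorem 1 with [PW, Theorem 1.2] gives the following.

**Corollary 2.** *For integer $n\ge2$, every shrinking doughnut, including those of [A] and [DN], has entropy $\lambda_n$. These entropies therefore decrease strictly to $\lambda_\infty$ and satisfy (1.1).*

So the optimal dimension-independent constant in the Drugan–Nguyen bound is $\lambda_2$. The constant $\beta$ is within $0.1\%$ of optimal, since by part 3 it cannot be lowered below $\lambda_\infty/\sqrt2>1.2322$. Part 1 is the analogue for doughnuts of Stone's monotonicity for round spheres [St]. The table compares part 2 with the numerical values, which are not used in the proofs.

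| $n$ | 2 | 3 | 10 | $\infty$ |
|---|---|---|---|---|
| upper bound from part 2 | 1.8750 | 1.8148 | 1.7603 | 1.7441 |
| numerical value [LWZ] | 1.8512 | 1.8028 | 1.7570 | 1.7433 |

### Method and credits

In §3 we replace the short sides of the rectangles of [DN] by geodesic arcs and minimize length over the height. This produces $\gamma_n$, together with a formula for the derivative of its length in $n$. In §4 we determine the sign of $d\lambda_n/dn$, using the solution of an equation of the kind used in Stein's method. In §5 an eigenvalue estimate, with a balancing step in the manner of Hersch, gives a differential inequality in $n$ that implies part 2. The limit is treated in §6.

The monotone quantity $N$ in §3 and the role of the height $\sqrt2$ are taken from [Pe, §2]; see also [Du, PW]. The second identity in (2.3) appears in [PW, (3.3)]. For integer $n$, monotonicity of the height as in Lemma 4 is proved in [Pe, PW]. We need it for real $n$, so we include a proof.

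## 2. Identities along geodesics

Put $U(r)=r^2/4-m\log r$, so that $w=e^{-U-x^2/4}$. Parametrize a geodesic by Euclidean arclength $s$. The geodesic equation is
$$x_s=c:=\cos\theta,\qquad r_s=S:=\sin\theta,\qquad \theta_s=\kappa:=\tfrac12xS-U_r\,c.\tag{2.1}$$
Differentiation gives
$$(wS)_s=-U_rw,\qquad (wc)_s=-\tfrac12xw,\qquad (w\kappa)_s=-\frac{m}{r^2}\,wSc.\tag{2.2}$$
With $E=n-\frac12(r^2+x^2)$, it follows that
$$\big(w(rS+xc)\big)_s=Ew,\qquad \big(rw(S-x\kappa)\big)_s=ES^2w.\tag{2.3}$$
On a closed geodesic, write $\langle F\rangle=\oint Fw\,ds\big/\oint w\,ds$. Integrating (2.3) gives
$$\langle E\rangle=0,\qquad\langle Ec^2\rangle=0.\tag{2.4}$$

We also need the standard estimate
$$\sqrt2<\mathcal C_n/\mathcal P_n<\sqrt2\,e^{1/(12m)}.\tag{2.5}$$
Indeed, the ratio tends to $\sqrt2$ by Stirling's formula, and Gauss's integral for $\Gamma'/\Gamma$ gives
$$-\frac{d}{dn}\log\frac{\mathcal C_n}{\mathcal P_n}=\frac12\int_0^\infty e^{-mu/2}\Big(\frac1u-\frac1{2\sinh(u/2)}\Big)du\in\Big(0,\frac1{12m^2}\Big),$$
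because the expression in parentheses in the integrand lies between $0$ and $u/24$.

## 3. Construction of $\gamma_n$

Consider the solution of (2.1) starting at $(r,x,\theta)=(r_0,0,0)$. We call it *inner* if $0<r_0<R$, and then set $\varepsilon=1$. We call it *outer* if $r_0>\sqrt{2n}$, and then set $\varepsilon=-1$.

As long as $|\theta|<\pi/2$, the curve is a graph $r=r(x)$. In this section a prime denotes $d/dx$. Define
$$T=r'=\tan\theta,\qquad A=1+T^2,\qquad \nu=m-\tfrac12r^2,\qquad N=r\theta'=\nu+\tfrac12xrT.$$
The initial value $N_0=m-r_0^2/2$ is positive in the inner case and less than $-1$ in the outer case. From $T'=AN/r$ we obtain
$$(rT)'=N+(N+1)T^2,\qquad E''=-A(N+1),\qquad 2N'=x(rT)'-rT.\tag{3.1}$$
With $K=N(N+1)-m-N\nu$, this gives
$$2rTN'=xrTAN-r(r-xT)T^2=2N(N-\nu)+2KT^2.\tag{3.2}$$

**Lemma 3.** *Inner and outer solutions have the following properties.*

* **(a)** *On the graphical part, for $x>0$, the functions $\varepsilon T$, $\varepsilon N$, $\varepsilon(N+1)$, $\varepsilon N'$ and $-\varepsilon E'$ are positive.*
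* **(b)** *The solution reaches a first point $(\bar r,h)$, with $\bar r>0$, at which $\theta=\varepsilon\pi/2$. Moreover, $h\le\frac\pi2\max\{r_0,\bar r\}/|N_0|$.*
* **(c)** *In the inner case, if $N_0\ge\frac12$, then $\bar r\le13R$ and $h\le2\sqrt{r_0\bar r}$. In the outer case, if $r_0^2\ge4m+8$, then $\bar r\ge r_0/6$.*
* **(d)** *If $h\le\sqrt2$, then $|U_r(r_0)|=|N_0|/r_0\ge1/h$, and $N(N+1)\ge m$ on $[0,h)$.*
* **(e)** *If $h=\sqrt2$, then $\varepsilon(\bar r-R)>0$.*

We call the arc from $(r_0,0)$ to $(\bar r,h)$ a *cap*, with *tip* $(\bar r,h)$ and *height* $h$.

*Proof.* (a) By (3.1), $N'(0)=0$ and
$$N''-\tfrac12xAN'=\tfrac12xA'(N+1).$$
Consider the maximal initial interval on which $\varepsilon N$ and $\varepsilon(N+1)$ are positive. There $\varepsilon\theta$ increases, so $A'>0$, and an integrating factor gives $\varepsilon N'>0$. Hence this interval is the whole graphical part. The sign of $E'$ follows from (3.1) and $E'(0)=0$.

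(b) The variable $t=|\log(r/r_0)|$ increases along the graph. Since $N(N-\nu)=\frac12xrTN\ge0$, (3.2) gives
$$\frac{d|N|}{dt}=\frac{rN'}{T}\ge K.\tag{3.3}$$
Suppose that $|\theta|$ never reaches $\pi/2$. Since $|r_s|$ increases, $r$ tends to $\infty$ in the inner case and to $0$ in the outer case. Thus $t\to\infty$, and in both cases $-N_0\nu\ge m$ eventually. From then on $K\ge N(N+1)\ge\delta N^2$ for some $\delta>0$. By (3.3), $N$ blows up at a finite value of $t$, a contradiction. The bound on $h$ follows from $|\theta'|\ge|N_0|/r$.

(c) In the inner case, $K\ge N^2$ wherever $r^2\ge6m$. By (3.3), this part of the cap has $t$-length at most $2$, so $\bar r\le e^2\sqrt{6m}<13R$. Also $d\log A/d\log r=2N\ge1$, so $T^2\ge(r-r_0)/r_0$. Hence $h=\int dr/T\le2\sqrt{r_0\bar r}$.

In the outer case, $|N|\ge2+r_0^2/4$. Wherever $r\le r_0/2$, we have $K\ge N^2-|N|(1+r_0^2/8)\ge N^2/2$. This part of the cap has $t$-length at most $1$, so $\bar r\ge r_0/(2e)$.

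(d) The function $J=\varepsilon rw(S-x\kappa)$ vanishes at the start and equals $\bar rw(1-h^2/2)\ge0$ at the tip. By (2.3), $J_s$ has the sign of $\varepsilon E$, which is a decreasing function. Hence $J\ge0$.

Since $S'=\kappa$, this says that $|S|/x$ is nonincreasing. Comparing its values at the two ends gives $|N_0|/r_0\ge1/h$. Thus $2N_0^2\ge r_0^2=2m-2N_0$, and $N(N+1)\ge N_0(N_0+1)\ge m$ by (a).

(e) By (3.1) and (a), $\varepsilon(r^2)''>2\varepsilon N_0$ for $x>0$. Hence $\varepsilon(\bar r^2-r_0^2-N_0h^2)>0$. Finally, $r_0^2+2N_0=R^2$. ∎

At the tip $\theta_s=\varepsilon h/2\ne0$, so the cap depends smoothly on $(r_0,n)$.

**Lemma 4.** *If $h\le\sqrt2$, then $\varepsilon\,\partial h/\partial r_0>0$.*

*Proof.* Let $u$ and $\psi$ be the derivatives of $r$ and $\theta$ with respect to $r_0$ at fixed $x$. Then
$$u'=A\psi,\qquad \psi'=\tfrac12xA\psi-U_{rr}u,\qquad u(0)=1,\quad\psi(0)=0.\tag{3.4}$$

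*Step 1: comparison functions.* Put $B=r^2U_{rr}=m+r^2/2$ and $\tau=\nu/B\in(-1,1)$. Note that $(1+\tau)\nu=2m\tau$ and $1-\tau=r^2/B$. Let $j=0$ in the inner case and $j=1$ in the outer case, and define
$$\chi=\varepsilon r^{-j}Sc,\qquad v=\varepsilon\,\frac{r^{1-j}}{B}\big((2N+j)S^2-\nu\big).$$
Then $\chi>0$ on $(0,h)$. Using $r'=T$, $\theta'=N/r$ and $xrT=2(N-\nu)$, we find
$$v'=\Big(A+\frac{F_j}{B}\Big)\chi,\qquad \chi'=\tfrac12xA\chi-U_{rr}v,\tag{3.5}$$
where
$$F_0=4N^2+2rTN'+2\tau(N-m)T^2-2m\tau,$$
$$F_1=2N(2N+1)+2rTN'-(1-\tau)(2N+1)T^2-\tau\nu A.$$

*Step 2: $F_j>0$.* By Lemma 3(a),(d), we have $TN'\ge0$ and $K\ge-N\nu$. There are four cases.

*Outer cap, $\nu\le0$.* Here $N\le\nu$ and $N<-1$, so
$$\tau\nu\le|N|<|2N+1|<2N(2N+1).$$
Since $1-\tau\ge1$, we get $F_1>0$.

*Outer cap, $\nu>0$.* Both $N(N-\nu)$ and $K$ exceed $\nu$. By (3.2), $2rTN'>2\nu A>\tau\nu A$. The other two terms of $F_1$ are nonnegative.

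*Inner cap, $\nu\le0$.* Since $B\ge1$, (3.2) gives $2rTN'\ge2N|\nu|T^2\ge2N|\tau|T^2$. Hence $F_0\ge4N^2$.

*Inner cap, $\nu>0$.* Here $\nu\le N$, so $2m\tau=(1+\tau)\nu\le2N$. Also $N>0.6$, because $N(N+1)\ge1$. If $N\ge m$, then $F_0\ge4N^2-2N>0$.

Suppose instead that $N<m$, and put $d=2(m-N)=r(r-xT)\in(0,r^2]$. Since $N$ is increasing and $r(x)$ is convex and increasing,
$$xN\ge\int_0^xr\theta'\,dx\ge r_0\theta\ge(r-xT)S.$$
Write $\sigma=1/c-1\geq0$, so that $T^2=\sigma(\sigma+2)$. The first equality in (3.2) gives $2rTN'\ge d\,T^2\sigma$. Therefore
$$2rTN'+2\tau(N-m)T^2\ge d\,\sigma(\sigma+2)(\sigma-\tau)\ge-\tfrac34r^2\tau^2\ge-\tfrac38N^2.$$
For the middle inequality only $\sigma<\tau<1$ matters, and then $\sigma(\tau-\sigma)\le\tau^2/4$ and $\sigma+2<3$. The last inequality uses $B\ge\sqrt{2m}\,r$ and $m\geq1$. Thus $F_0\ge\frac{29}8N^2-2N>0$.

*Step 3: conclusion.* Let $W=u\chi-v\psi$, so $W(0)=0$. By (2.2), $(wc)'=-\frac12xA\,wc$. Hence (3.4) and (3.5) give
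$$(wcW)'=-\frac{wcF_j}{B}\,\chi\psi,\qquad\Big(\frac\psi\chi\Big)'=-\frac{U_{rr}W}{\chi^2}.$$
For small $x>0$ we have $\psi<0$. As long as this holds, $W>0$ and $\psi/\chi$ decreases. So $\psi<0$ on all of $(0,h)$, and $wcW$ is positive and increasing there.

Let a dot denote $\partial/\partial r_0$ at fixed $s$. Dotted quantities are smooth up to the tip, where $\dot x=\partial h/\partial r_0$. Moreover,
$$u=\dot r-S\dot x/c,\qquad\psi=\dot\theta-\kappa\dot x/c.$$
Since $c\psi<0$, we get $\kappa\dot x\ge0$ at the tip, that is, $\varepsilon\,\partial h/\partial r_0\ge0$.

Suppose that $\dot x=0$ at the tip. Since $\dot x_s=-S\dot\theta$ and $c_s=-S\kappa$, l'Hôpital's rule gives $\dot x/c\to\dot\theta/\kappa$. So $u$ stays bounded and $\psi\to0$. The function $cv$ is bounded because $cN=r\kappa$. Hence $cW\to0$ at the tip, a contradiction. ∎

**Proposition 5.** *For each real $n\ge2$ there is a strictly convex simple closed geodesic $\gamma_n$, formed by an inner and an outer cap of height less than $\sqrt2$ with a common tip, and by their reflections in the $r$-axis. These geodesics can be chosen so that $L(n):=L_n(\gamma_n)$ is locally Lipschitz on $[2,\infty)$ and*
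$$\frac{d}{dn}\log L(n)=\langle\log r\rangle_{\gamma_n}\quad\text{for almost every }n.\tag{3.6}$$

*Proof.* By Lemma 3(b),(c), the height tends to $0$ as $r_0\to0$ and as $r_0\to\infty$. By Lemma 3(d), it exceeds $\sqrt2$ when $r_0$ is near $R$ or $\sqrt{2n}$, because $N_0(N_0+1)$ is then small. Lemma 4 now shows that each $h\in(0,\sqrt2]$ is the height of exactly one inner cap and exactly one outer cap. By the implicit function theorem, they depend smoothly on $(h,n)$.

Let $\ell_-,r_-$ be the $g_n$-length and the tip radius of the inner cap, and let $\ell_+,r_+$ be those of the outer cap. Using an oriented integral, define
$$\mathcal S(h,n)=2\ell_-+2\ell_++2\int_{r_-}^{r_+}w(r,h)\,dr.$$
Each cap is a geodesic that is perpendicular to the $r$-axis at its start and has direction $\varepsilon\partial_r$ at its tip. The first variation formula therefore gives
$$\partial_h\ell_\pm=\mp w(r_\pm,h)\,\partial_hr_\pm,\qquad\partial_n\ell_\pm=\mp w(r_\pm,h)\,\partial_nr_\pm+\int_{\rm cap}w\log r\,ds.\tag{3.7}$$
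In particular,
$$\partial_h\mathcal S=-h\int_{r_-}^{r_+}w(r,h)\,dr.$$

At $h=\sqrt2$ this derivative is positive, by Lemma 3(e). As $h\to0$, Lemma 3(d) shows that the two starting radii tend to $0$ and $\infty$, uniformly for bounded $n$. By Lemma 3(c), there is then $h_0>0$, uniform for bounded $n$, such that $r_-<r_+$ for $h\le h_0$. For these $h$ we have $\partial_h\mathcal S<0$.

Hence $\mathcal S(\cdot,n)$ attains its minimum at some $h_n\in(h_0,\sqrt2)$, where necessarily $r_-=r_+$. The two caps join tangentially there, and together with their reflections they form a closed geodesic $\gamma_n$. It is simple and strictly convex by Lemma 3(a).

Its length $L(n)=\min_{[h_0,\sqrt2]}\mathcal S(\cdot,n)$ is locally Lipschitz. The function $\mathcal S(h_n,\cdot)-L$ has a minimum at $n$. So if $L$ is differentiable at $n>2$, then (3.7) gives
$$\frac{dL}{dn}=\partial_n\mathcal S(h_n,n)=\oint_{\gamma_n}w\log r\,ds.\qquad∎$$

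## 4. Monotonicity in the dimension

Put
$$b_n=\frac d{dn}\log\mathcal P_n=\frac1{\mathcal P_n}\int_0^\infty e^{-U}\log r\,dr.$$

**Lemma 6.** *There are a smooth function $f$ on $(0,\infty)$ and a constant $\alpha>0$ such that*
$$f_r-U_rf=\log r-b_n,\qquad f_r<\alpha\,(r^2-2n).$$

*Proof.* Let $a=n/2$ and $z=r^2/4$. In this proof a prime is the derivative of a function with respect to its argument. Define
$$g(u)=(1+u)^{a-1}\int_u^\infty\frac{dt}{t(1+t)^a},\qquad G(z)=\int_0^\infty e^{-zu}g(u)\,du,\qquad f=-\frac r4\,G(z).$$
We have $g=O(\log(1/u))$ at $0$ and $g=O(1/u)$ at $\infty$, which justifies the integrations by parts below. Also
$$(1+u)g'=(a-1)g-1/u.\tag{4.1}$$

*Step 1: the equation.* We have $f_r-U_rf=-\frac12\big(zG'+(a-z)G\big)$. Integration by parts and (4.1) give
$$\big(zG'+(a-z)G\big)'=\int_0^\infty e^{-zu}\,u\big((1+u)g'+(1-a)g\big)\,du=-\frac1z.$$
So $f_r-U_rf-\log r$ is constant. Since $e^{-U}f$ tends to $0$ at $0$ and at $\infty$, integration against $e^{-U}$ shows that the constant is $-b_n$.

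Another integration by parts gives $f_r=-\frac14H(z)$, where
$$H(z)=G+2zG'=\int_0^\infty e^{-zu}p(u)\,du,\qquad p=-g-2ug'=\frac{2-(1+mu)g}{1+u}.$$

*Step 2: $p$ changes sign once.* The function $p$ has the sign of
$$D(u)=\frac{2(1+u)^{1-a}}{1+mu}-\int_u^\infty\frac{dt}{t(1+t)^a}.$$
We have $D(0+)=-\infty$ and $D(\infty)=0$. Using $2(1-a)=1-m$, we compute
$$D'(u)=\frac{(1+u)^{1-a}(1-mu)}{u(1+mu)^2}.$$
So there is $u_0>0$ with $p<0$ on $(0,u_0)$ and $p>0$ on $(u_0,\infty)$.

*Step 3: $H(a)>0$.* In the definition of $g$, substitute $1+t=(1+u)e^{y}$ and write $v=1-e^{-y}$. This gives
$$g(u)=\int_0^\infty\frac{e^{-ay}}{u+v}\,dy,\qquad p(u)=\int_0^\infty e^{-ay}\frac{u-v}{(u+v)^2}\,dy.$$
The resulting double integral for $H(a)$ converges absolutely, since it is dominated by the one for $G(a)$. Grouping by $\ell=u+y$, we get
$$H(a)=\int_0^\infty e^{-a\ell}k(\ell)\,d\ell,\qquad k(\ell)=\int_0^\ell\frac{u-v}{(u+v)^2}\,dy\quad(u=\ell-y).$$

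Fix $\ell$, and put $\sigma=u+v$ and $\xi=uv/\sigma^2$. Then $\xi\sigma\le v<1$, and
$$\frac{d\sigma}{dy}=-v,\qquad\frac{d\xi}{dy}=\frac{u-v}{\sigma^2}\,(1-\xi\sigma).$$
As $y$ runs from $0$ to $\ell$, the difference $u-v$ decreases and changes sign once. So $\xi$ rises from $0$ to $\frac14$ and then falls back to $0$. Let $\sigma_1(\xi)$ and $\sigma_2(\xi)$ be the values of $\sigma$ on the rising and falling branches. Since $\sigma$ decreases, $\sigma_1>\sigma_2$. Therefore
$$k(\ell)=\int_0^{1/4}\Big(\frac1{1-\xi\sigma_1}-\frac1{1-\xi\sigma_2}\Big)d\xi>0.$$

*Step 4: conclusion.* Let $\Psi\ge0$ be nondecreasing. By Step 2, $p(u)\big(\Psi(u)-\Psi(u_0)\big)\ge0$, so
$$\int_0^\infty e^{-au}p(u)\Psi(u)\,du\ge\Psi(u_0)H(a).$$
The choice $\Psi(u)=u$ gives $H'(a)<0$. The function $\Psi(u)=e^{-(z-a)u}-1+(z-a)u$ is nonnegative and nondecreasing for either sign of $z-a$. This choice gives
$$H(z)\ge H(a)+H'(a)(z-a)>H'(a)(z-a).$$
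The lemma follows with $\alpha=-H'(a)/16$. ∎

**Proposition 7.** *Every closed geodesic of $g_n$, simple or not, satisfies $\langle\log r\rangle<b_n$.*

*Proof.* By (2.2), $(fwS)_s=(f_rS^2-U_rf)w$, so $\langle f_rS^2-U_rf\rangle=0$. Lemma 6 and the second identity in (2.4) now give
$$\langle\log r\rangle-b_n=\langle f_rc^2\rangle\le\alpha\big\langle(r^2-2n)c^2\big\rangle=-\alpha\langle x^2c^2\rangle.$$
The right side is negative, because $x$ is not constant on a closed geodesic. ∎

**Proof of Theorem 1(1).** The function $\log\lambda_n$ is locally Lipschitz. By (3.6) and Proposition 7, its derivative is $\langle\log r\rangle-b_n<0$ almost everywhere. ∎

## 5. The upper bound

We use the test function
$$\Pi(z)=\Big(1+\frac{z^2}{25}\Big)\Big(z-\frac{0.365}{z}-\frac{0.0125}{z^3}\Big).$$
Write $\Pi(e^{it})=\zeta(t)+i\eta(t)$. Then, exactly,
$$\zeta=0.6199\cos t+0.0275\cos3t,\qquad\eta=1.3509\sin t+0.0525\sin3t,$$
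and
$$\mu_0:=\frac1\pi\int_0^\pi(\eta_t^2+2\zeta_t^2)\,dt=\frac{1.3509^2+0.1575^2}2+0.6199^2+0.0825^2=1.31595079<1.316.$$

**Lemma 8.** *For every real $v$, we have $\int_0^\pi\log|\Pi(e^{it})+v|\,dt\ge0$.*

*Proof.* The polynomial $z^3(\Pi(z)+v)$ has real coefficients, degree $6$ and leading coefficient $1/25$. By Jensen's formula, it suffices to show that at least two of its roots have modulus at least $5$.

Since $1+e^{2it}=2e^{it}\cos t$, we have
$$\operatorname{Im}\Pi(5e^{it})=4\Big(5+\frac{0.0125}{125}\Big)\cos^2t\,\sin t.$$
Thus, for all but finitely many real $v$, the function $\Pi+v$ has no zero on $|z|=5$. It maps the upper and lower halves of this circle into the closed upper and lower half-planes, so its winding number about $0$ is at most $1$. The polynomial therefore has at most four roots in $|z|<5$. The remaining values of $v$ follow by continuity of the roots. ∎

**Proof of Theorem 1(2).** Write $L=L(n)$. Traverse the half $x\ge0$ of $\gamma_n$ from its inner end to its outer end, using the parameter $t\in[0,\pi]$ with $dt=2\pi w\,ds/L$. For functions that are even in $x$, the average $\langle\cdot\rangle$ is the ordinary mean in $t$. Put
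$$q=\Big(\frac{L}{2\pi w}\Big)^2,\qquad\Omega=w(rS+xc)=-wE_s,\qquad Z=wc.$$
By (2.2) and (2.3),
$$\Omega_{tt}+q\,\Omega=0,\qquad Z_{tt}+\tfrac12qZ=0.$$

The function $\Omega$ vanishes at both ends, and it is positive in between by Lemma 3(a). So $1$ is the first Dirichlet eigenvalue for the weight $q$. The derivative $Z_t$ is a constant multiple of $x$, so it vanishes at both ends. Also $Z$ has exactly one zero, at the tip. By Sturm's oscillation theorem, $\frac12$ is the first nonzero Neumann eigenvalue.

Choose $v\in\mathbb R$ with $\langle q(\zeta+v)\rangle=0$. The two eigenvalue inequalities, Jensen's inequality and Lemma 8 give
$$\mu_0\ge\big\langle q\,(\eta^2+(\zeta+v)^2)\big\rangle\ge\exp\big\langle\log q+\log|\Pi+v|^2\big\rangle\ge\exp\langle\log q\rangle.$$
By (2.4), $\langle\log w\rangle=m\langle\log r\rangle-n/2$. Hence
$$\Big(\frac L{2\pi}\Big)^2e^{\,n-2m\langle\log r\rangle}\le\mu_0.\tag{5.1}$$

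Let $\Lambda(n)=\log(L/\mathcal C_n)$ and $\Lambda_0=\frac12\log(\pi\mu_0/e)$, so that $\Lambda_0<\log\beta$. By (3.6), $\langle\log r\rangle=d\Lambda/dn+\frac12\log(2m)$ almost everywhere. So (5.1) becomes $\Lambda-m\,d\Lambda/dn\le\Lambda_0$, that is,
$$\frac d{dn}\,\frac{\Lambda-\Lambda_0}{n-1}\ge0\quad\text{almost everywhere}.$$
By part 1 and (2.5), $\Lambda$ is bounded above. The nondecreasing function $(\Lambda-\Lambda_0)/(n-1)$ thus has a nonpositive limit at infinity, so it is nonpositive everywhere. Hence $\Lambda\le\Lambda_0<\log\beta$. ∎

Since $\pi/e<1.15573$ and $\mathcal C_2/\mathcal P_2=\sqrt{2\pi/e}$, we have
$$2\beta^2=2.632\,\frac\pi e<1.7441^2,\qquad\lambda_2^2<2.632\Big(\frac\pi e\Big)^2<3.5156<\Big(\frac{15}8\Big)^2.$$
With part 1 and (2.5), this proves both upper bounds in (1.1), and also $\lambda_\infty<1.7441$.

## 6. The limit

We now prove part 3. Put $y=r-R$. As $n\to\infty$, we have $U(R+y)-U(R)\to y^2/2$ smoothly on compact sets. By (2.5),
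$$\frac w{\mathcal P_n}\longrightarrow\frac{w_\infty}{\sqrt{2\pi}},\qquad w_\infty=e^{-y^2/2-x^2/4}.\tag{6.1}$$

*Step 1: compactness.* Let $y_-<0<y_+$ be the starting points of the two caps of $\gamma_n$, and let $h_n$ be their height. By Lemma 3(d), the inner cap has $N_0>\frac12$. Lemma 3(b),(c) then give
$$h_n\le13\pi/|y_-|,\qquad h_n\le\pi/y_+.$$
Suppose that one of $|y_\pm|$ tends to infinity along a sequence $n\to\infty$. Then $h_n\to0$. By Lemma 3(d), $|U_r(R+y_\pm)|\to\infty$, so both $|y_\pm|$ tend to infinity. By (6.1),
$$\lambda_n\ge\frac{2e^{-h_n^2/4}}{\mathcal P_n}\int_{R+y_-}^{R+y_+}e^{-U}dr\longrightarrow2,$$
which contradicts $\lambda_n<15/8$.

So the convex curves $\gamma_n$ stay in a bounded part of the $(y,x)$-plane as $n\to\infty$. By continuous dependence for (2.1), a subsequence converges smoothly to a closed geodesic $\gamma_\infty$ of $w_\infty^2(dy^2+dx^2)$. Its length is $L_\infty=\sqrt{2\pi}\,\lambda_\infty$.

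By Lemma 3(d), the limiting starting points satisfy $|y_\pm|\ge1/\sqrt2$. On each limiting cap $|\theta|$ is nondecreasing, and it equals $\pi/2$ only at the tip, because $|\theta_s|=x/2>0$ at any such point. The two caps are therefore graphs over a common interval $0\le x<h$. On each, $|d\theta/dx|=\lim|N|/R$ is nondecreasing by Lemma 3(a).

*Step 2: $\gamma_\infty$ is symmetric in $y$.* Reflect the outer cap in the line $y=0$. With primes denoting $d/dx$, both caps then solve
$$y'=T=\tan\theta,\qquad\theta'=\tfrac12xT-y,\qquad\theta(0)=0,\quad y(0)=-k,$$
for some values $k_1,k_2>0$ of $k$. Since $\theta'$ is nondecreasing, $T$ is convex, so $l=T'/T$ satisfies $xl\ge1$. From $\theta''=\frac12(xT'-T)$ we obtain
$$l'=l^2\,\frac{T^2-1}{T^2+1}+\frac{1+T^2}2\,(xl-1),\qquad l=\frac1x+\frac23k^2x+O(x^3).$$
When $xl\ge1$, the right side of this differential equation is strictly increasing in $T>0$.

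Suppose that $k_1>k_2$. Then $T_1>T_2$ and $l_1>l_2$ for small $x>0$, and $T_1/T_2$ increases as long as $l_1>l_2$. At a first point with $l_1=l_2$ we would have $l_1'>l_2'$, which is impossible. So $T_1/T_2\ge k_1/k_2>1$ on $(0,h)$.

On the other hand, $(\sin\theta)'\to h/2$ at both tips. Hence $\cos^2\theta\sim h(h-x)$ on both caps, and $T_1/T_2\to1$. This contradiction shows that $k_1=k_2$. The caps are thus mirror images, and their common tip lies on $y=0$.

*Step 3: the variational formula.* From now on $\langle\cdot\rangle$ is the mean over $t\in[0,\pi/2]$. Call a positive continuous weight $q$ *admissible* if there are functions $Y,Z$, positive on $(0,\pi/2)$, with
$$Y_{tt}+qY=0,\quad Y(0)=Y_t(\tfrac\pi2)=0,\qquad Z_{tt}+\tfrac12qZ=0,\quad Z_t(0)=Z(\tfrac\pi2)=0.$$
Then $Y$ and $Z$ are first eigenfunctions. So every pair $(\eta,\zeta)$ as in Theorem 1(3) satisfies $\langle\eta_t^2+2\zeta_t^2\rangle\ge\langle q(\eta^2+\zeta^2)\rangle$. By Jensen's inequality,
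$$\mathcal Q(\eta,\zeta)\ge\exp\langle\log q\rangle\quad\text{for every admissible }q.\tag{6.2}$$

Parametrize the inner cap of $\gamma_\infty$ by $dt=2\pi w_\infty\,ds/L_\infty$. By Step 2, $t$ runs over $[0,\pi/2]$. The limiting forms of (2.2) are $(w_\infty S)_s=-yw_\infty$ and $(w_\infty c)_s=-xw_\infty/2$. They show that
$$q_\infty=\Big(\frac{L_\infty}{2\pi w_\infty}\Big)^2$$
is admissible, with $Y=w_\infty S$ and $Z=w_\infty c$. Since $q_\infty(Y^2+Z^2)$ is constant, the pair $(Y,Z)$ gives equality in (6.2).

Finally,
$$\big(w_\infty(yS+xc)\big)_s=w_\infty(1+2\log w_\infty),$$
and $yS+xc$ vanishes at both ends of the cap. So $\langle\log w_\infty\rangle=-\frac12$, and
$$\min\mathcal Q=\exp\langle\log q_\infty\rangle=e\Big(\frac{L_\infty}{2\pi}\Big)^2=\frac{e\,\lambda_\infty^2}{2\pi}.$$

*Step 4: the lower bound.* We apply (6.2) to an explicit weight, which comes from the classical Lamé equation with modulus $1/\sqrt2$. For $\varphi\in[0,\pi/2]$, put
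$$u=-\tfrac13\cos2\varphi,\qquad\Delta=\sqrt{1+u}.$$
Let $M$ and $I$ be the means in $\varphi$ of $\Delta$ and of $\Delta\log\Delta^2$. Define $t\in[0,\pi/2]$ by $dt=\Delta\,d\varphi/M$. We have
$$\frac d{d\varphi}\frac{\cos\varphi}\Delta=-\frac{4\sin\varphi}{3\Delta^3},\qquad\frac d{d\varphi}\frac{\sin\varphi}\Delta=\frac{2\cos\varphi}{3\Delta^3}.$$
So $q=\frac43M^2\Delta^{-4}$ is admissible, with $Y=\sin\varphi$ and $Z=\cos\varphi$. By Step 3,
$$\lambda_\infty\ge\sqrt{\frac{8\pi}{3e}}\;Me^{-I/M}\ge\sqrt{\frac{8\pi}{3e}}\,(M-I).\tag{6.3}$$

The variable $u$ is symmetrically distributed in $[-\frac13,\frac13]$. The means of $u^2$ and $u^4$ in $\varphi$ are $\frac1{18}$ and $\frac1{216}$. It therefore suffices to estimate the even parts of the two integrands.

The Taylor coefficients of $\sqrt{1+u}$ decrease in absolute value, so its even part is at least
$$1-\frac{u^2}8-\frac5{128}\,\frac{u^4}{1-u^2}\ge1-\frac{u^2}8-0.044\,u^4.$$

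For $\omega(u)=\sqrt{1+u}\,\log(1+u)$ we have
$$\omega''(-u)=\tfrac14(1-u)^{-3/2}\log\frac1{1-u}.$$
This power series has nonnegative coefficients and no constant term. Hence the even part of $\omega$, divided by $u^4$, is increasing in $|u|$. At $|u|=\frac13$ this quotient equals
$$\tfrac{81}2\Big(\sqrt{\tfrac43}\log\tfrac43-\sqrt{\tfrac23}\log\tfrac32\Big)<\tfrac{81}2\,(0.33219-0.33106)<0.046.$$

It follows that
$$M-I\ge1-\frac1{144}-\frac{0.09}{216}>0.992638.$$
Since $\pi/e>1.15572$, (6.3) gives $\lambda_\infty^2>3.0367>1.7426^2$. This proves part 3. By part 1 we have $\lambda_n>\lambda_\infty$, which gives the lower bound in (1.1) and completes the proof of Theorem 1. ∎
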